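\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calG}{\mathcal G}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A sharp multiplicity inequality for the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

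\begin{abstract}
We prove a sharp inequality for the multiplicity of the theta divisor along an arbitrary subvariety of a principally polarised complex abelian variety, and we determine the cases of equality. The inequality involves only the codimension of the subvariety. It implies that the multiplicity of an irreducible theta divisor along any codimension $c$ component of its singular locus is at most $(1/e+o(1))c$. We also strengthen the bound of Codogni, Grushevsky and Sernesi on the degree of the Gauss map, and we lower their bound $g!-4$ for the total contribution of the singular locus to $g!-\kappa\,(g-2)!$, where $\kappa>0$ is an absolute constant.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(A,\Theta)$ is a principally polarised abelian variety (ppav) of dimension $g$ over $\CC$, and $\theta$ is the cohomology class of $\Theta$. Subvarieties are reduced and irreducible, codimensions are taken in $A$, and $\deg V:=\theta^{\dim V}\cdot V$. When $(A,\Theta)$ is indecomposable, $\Theta$ is irreducible and its Gauss map
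$$\calG:\Theta\dashrightarrow\PP^{g-1}$$
is dominant. In this case, let $V_i$ be the irreducible components of $\Sing(\Theta)$, and put $c_i:=\codim V_i$ and $m_i:=\mult_{V_i}\Theta$. For $g\ge3$, Codogni, Grushevsky and Sernesi~\cite[Thm.~1.1]{CGS} proved that
\begin{equation}\label{eq:CGS}
\sum_i m_i(m_i-1)^{c_i-1}\deg V_i\le g!-\deg\calG\le g!-4 .
\end{equation}
So an isolated singular point has multiplicity at most about $g/e$. For a component of large dimension, the strength of~\eqref{eq:CGS} depends on a lower bound for its degree. A bound in terms of $c_i$ alone follows if all algebraic classes of codimension $c_i$ are proportional to $\theta^{c_i}$, see~\cite[Cor.~3.4]{CGS}.

Our main result needs no such hypothesis, and it applies to every subvariety of every ppav. For a subvariety $V$ of codimension $c$ and $0\le j\le c$, set
$$
\mu_j:=\max\{\mult_W\Theta \mid W\supseteq V\text{ a subvariety of codimension } j\}.
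$$

\begin{thm}\label{thm:main}
Let $(A,\Theta)$ be a ppav, let $V\subset A$ be a subvariety of codimension $c\ge1$, and let $m:=\mult_V\Theta$. Then
$$
m(m-\mu_1)(m-\mu_2)\cdots(m-\mu_{c-1})\le c!\,.
$$
Equality holds if and only if $V$ is the intersection of $c$ irreducible components of $\Theta$.
\end{thm}

Equality thus occurs for every pair $c\le g$. The first consequence is that the bound of~\cite{CGS} for isolated points holds for all components, with the codimension in place of $g$.

\begin{cor}\label{cor:components}
If $(A,\Theta)$ is indecomposable, then every irreducible component $V_i$ of $\Sing(\Theta)$ satisfies
$$
m_i(m_i-1)^{c_i-1}\le c_i!-4 .
$$
In particular $m_i<(c_i!)^{1/c_i}+1=c_i/e+O(\log c_i)$, independently of $g$.
\end{cor}

The theorem also controls the special points of the singular locus, which do not enter~\eqref{eq:CGS}.

\begin{cor}\label{cor:special}
Let $V$, $c$, $m$ be as in Theorem~\ref{thm:main}, and let $2\le j\le c$. If all components of $\Sing(\Theta)$ containing $V$ have codimension at least $j$, then
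$$
m(m-1)^{j-1}\le \frac{c!}{(c-j)!}\,.
$$
In particular, a singular point $x$ of multiplicity $m$ with $\dim_x\Sing(\Theta)=s$ satisfies $m(m-1)^{g-s-1}\le g!/s!$.
\end{cor}

\begin{rem}
Koll\'ar~\cite{Kollar} proved that $m\le c$. For indecomposable ppav's, Meng and Popa~\cite{MengPopa} have recently announced the long conjectured bound $m\le (c+1)/2$, which they derive from the generic vanishing conjecture. We do not use their result. Corollary~\ref{cor:components} lowers the constant $1/2$ to $1/e$ for components of the singular locus. By Stirling's formula, Corollary~\ref{cor:special} does the same at every point with $s=o(g)$, and for large $g$ it gives $m<0.496\,g$ whenever $s\le g/8$.
\end{rem}

We next improve~\eqref{eq:CGS} as a statement about the whole singular locus. Put
$$
\tau_c:=\frac1{g!}\sum_{c_i\le c} m_i(m_i-1)^{c_i-1}\deg V_i .
$$
In this notation, \eqref{eq:CGS} gives $\deg\calG\le g!\,(1-\tau_g)$ and $\tau_g\le 1-4/g!$.

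\begin{thm}\label{thm:sum}
There is an absolute constant $\kappa>0$ such that, for every indecomposable ppav with singular theta divisor,
\begin{enumerate}
\item $\deg\calG\le g!\,(1-\tau_3)(1-\tau_4)\cdots(1-\tau_g)$;
\item $\tau_g\le 1-\kappa/(\max_i m_i)^2$, and consequently
$$
\sum_i m_i(m_i-1)^{c_i-1}\deg V_i\le g!-\kappa\,(g-2)!\,.
$$
\end{enumerate}
\end{thm}

\begin{rem}
Hyperelliptic Jacobians have $\deg\calG=2^{g-1}$. Hence a gap of size $(g-2)!$ cannot be obtained by inserting a uniform lower bound for $\deg\calG$ into~\eqref{eq:CGS}.
\end{rem}

The proof of~\eqref{eq:CGS} compares the degrees of certain effective cycles. We compare instead the Hermitian forms that these cycles induce on holomorphic differentials. The degree records the trace of such a form, whereas Theorem~\ref{thm:main} comes from its largest eigenvalue.

\subsection*{Related results and approaches}
The case $m=c$ of Koll\'ar's bound was classified by Smith and Varley~\cite{SV} for points, and by Ein and Lazarsfeld~\cite{EL} in general. These statements, and the normality of irreducible theta divisors proved in~\cite{EL}, follow from Theorem~\ref{thm:main}, see Remark~\ref{rem:EL}. For isolated singularities, the asymptotic bound $g/e$ was also found by Musta\c t\u a and Popa~\cite[Sec.~29]{MuPo}.

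The method of differentiating a divisor and applying B\'ezout's theorem comes from~\cite{ELN}. Its use for theta divisors goes back to Nakamaye and Lazarsfeld and was developed by Lozovanu~\cite{Loz}, who recounts the history. When $V$ is a point, the non-strict inequality in Theorem~\ref{thm:main} is implicit in that method. Lozovanu's Proposition~3.1 is the closest precursor of Corollary~\ref{cor:special}: it gives $m\le(g+1)/2$ when the dimension of $\Sing(\Theta)$ is at most a small multiple of $g/\log g$. The action of cycles on holomorphic forms was studied by Ran~\cite{Ran}, and for curves the integrality argument of Section~\ref{sec:cycles} is classical, compare~\cite{Debarre}. Section~\ref{sec:total} adapts Varchenko's spectral bound~\cite{Varchenko} for projective hypersurfaces.

\medskip
We do not improve the constant $1/e$ for a single isolated point, nor the lower bound for $\deg\calG$ itself. We also do not know the optimal form of Theorem~\ref{thm:sum}(2). Hyperelliptic Jacobians have $\tau_g=1/3$ for all $g\ge3$, and Varley's fourfold with ten nodes (see~\cite[Sec.~4]{CGS}) has $\tau_4=5/6$.

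\begin{question}
Does $\tau_g\le 5/6$ hold for every indecomposable ppav?
\end{question}

\section{Generalities about effective cycles and holomorphic forms}\label{sec:cycles}
Fix $1\le c\le g$, and put $d:=g-c$ and $\theta_c:=\theta^c/c!$. A real class $\gamma\in H^{c,c}(A)$ defines a Hermitian form on $H^{d,0}(A)$ by
$$
h_\gamma(\omega,\eta):=\ii^{d^2}\int_A\omega\wedge\overline\eta\wedge\gamma .
$$
We call $\gamma$ effective if it is the class of an effective cycle $Z$, and we then also write $h_Z$. In this case the form is positive semidefinite, and $\theta\cdot\gamma$ is again effective, as one sees by intersecting $Z$ with a general translate of $\Theta$.

Choose linear coordinates in which $\theta=\ii\sum dz_j\wedge d\overline z_j$. Since $\theta^g=g!$, the forms $dz_I$ with $|I|=d$ are an orthonormal basis for $h_{\theta_c}$.

\begin{df}
For an effective $d$-cycle $Z$, let $T_Z$ be the endomorphism of $H^{d,0}(A)$ such that $h_Z(\omega,\eta)=h_{\theta_c}(T_Z\omega,\eta)$.
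\end{df}

The eigenvalues of $T_Z$ are real and non-negative, and
\begin{equation}\label{eq:trace}
\tr T_Z=\sum_I h_Z(dz_I,dz_I)=\frac{\deg Z}{d!}\,.
\end{equation}
For a field automorphism $\sigma\in\Aut(\CC)$, base change along $\sigma$ gives a ppav $(A^\sigma,\Theta^\sigma)$ with an effective cycle $Z^\sigma$. This operation preserves irreducibility, dimensions, degrees and multiplicities.

\begin{prop}\label{prop:integral}
The eigenvalues of $T_Z$ are algebraic integers, and the eigenvalues of $T_{Z^\sigma}$ are their images under $\sigma$.
\end{prop}
\begin{proof}
Since the polarisation is principal, the form $Q(a,b):=\int_Aa\wedge b\wedge\theta_{g-1}$ on $H^1(A,\ZZ)$ is unimodular. So is the form $Q_d$ on $H^d(A,\ZZ)=\bigwedge^dH^1(A,\ZZ)$ given by
$$
Q_d(a_1\wedge\dots\wedge a_d,\,b_1\wedge\dots\wedge b_d):=\det\big(Q(a_j,b_k)\big).
$$
Hence there is a unique endomorphism $\widetilde T$ of the lattice $H^d(A,\ZZ)$ with
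\begin{equation}\label{eq:T}
Q_d(\widetilde Ta,b)=(-1)^{d(d-1)/2}\int_Za\wedge b .
\end{equation}
Both $Q_d$ and the right hand side pair $H^{p,q}$ only with $H^{q,p}$, so $\widetilde T$ preserves $H^{d,0}$. In coordinates one checks that $\ii^dQ_d(\omega,\overline\eta)=h_{\theta_c}(\omega,\eta)$. Thus $T_Z$ is the restriction of $\widetilde T$ to $H^{d,0}$, which proves the first claim.

For the second we use algebraic de Rham cohomology, see~\cite[Sec.~1]{Deligne}. There is a $\sigma$-linear ring isomorphism $H^*(A,\CC)\to H^*(A^\sigma,\CC)$ which preserves the Hodge filtration. For each $r$-cycle $C$, it carries the functional $(2\pi\ii)^{-r}\int_C$ to $(2\pi\ii)^{-r}\int_{C^\sigma}$. Now $Q$ is integration over the rational $1$-cycle $\Theta^{g-1}/(g-1)!$. So, after division by $(2\pi\ii)^d$, both pairings in~\eqref{eq:T} are compatible with this isomorphism. It therefore intertwines $\widetilde T$ with its analogue for $Z^\sigma$, and the claim follows by restricting to $F^dH^d=H^{d,0}$.
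\end{proof}

\begin{cor}\label{cor:eigen}
Let $Z$ be a non-zero effective $d$-cycle.
\begin{enumerate}
\item For some $\sigma\in\Aut(\CC)$, the operator $T_{Z^\sigma}$ has an eigenvalue $\ge1$.
\item If $h_Z$ is positive definite, then $\deg Z\ge g!/c!$.
\end{enumerate}
\end{cor}
\begin{proof}
By~\eqref{eq:trace}, $T_Z$ has a non-zero eigenvalue. The product of the non-zero eigenvalues is a non-zero algebraic integer, so one of its conjugates has absolute value at least $1$. Thus, for some $\sigma$, the positive eigenvalues of $T_{Z^\sigma}$ have product at least $1$. This gives (1). In case (2) there are $\binom gd$ of them, so their sum is at least $\binom gd$, and we apply~\eqref{eq:trace}.
\end{proof}

\begin{example}
If $Z$ is an abelian subvariety, then $T_Z$ has rank one, and $\deg Z$ can be as small as $d!$. An argument using only degrees then loses a factor $\binom gd$ against the estimate in (2). Statement (1) has no such loss.
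\end{example}

Suppose now that $\Theta$ is irreducible. Let $J\subset\calO_\Theta$ be the ideal generated by the first derivatives of a local equation. Take a resolution $\pi:Y\to\Theta$, which is an isomorphism over the smooth locus, such that $J\calO_Y=\calO_Y(-E)$ for a divisor $E$. The Gauss map becomes a morphism $Y\to\PP^{g-1}$, and the hyperplane class pulls back to $H:=\pi^*\theta-E$. The \emph{polar classes} and \emph{polar degrees} are
$$
P_c:=\pi_*(H^{c-1})\in H^{c,c}(A),\qquad p_c:=\theta^{g-c}\cdot P_c .
$$
The classes $P_c$ are effective and independent of $Y$. We have $p_1=g!$ and $p_g=\deg\calG$.

\begin{lm}\label{lm:polar}
The form $h_{P_c}$ is positive definite. Hence $p_c\ge g!/c!$.
\end{lm}
\begin{proof}
Let $0\neq\omega\in H^{d,0}(A)$. It restricts to zero on the kernel of a non-zero covector $\xi$ exactly when $\omega\wedge\xi=0$. As $d<g$, this fails for general $\xi$. The Gauss map is dominant~\cite[Sec.~4.4]{BL}, so $\pi^*\omega\ne0$. The pullback $\Omega$ of the Fubini--Study form is semipositive on $Y$ and positive on a dense open set. Therefore
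$$
h_{P_c}(\omega,\omega)=\int_Y\ii^{d^2}\pi^*(\omega\wedge\overline\omega)\wedge\Omega^{c-1}>0 .
$$
The last claim follows from Corollary~\ref{cor:eigen}(2).
\end{proof}

\section{The multiplicity bound along a subvariety}
In this section we prove Theorem~\ref{thm:main} and its corollaries. For an effective divisor $D$ on $A$, let $J_r(D)\subset\calO_A$ be the ideal generated by the derivatives of order at most $r$ of a local equation. Its zero set is $\{x\mid\mult_xD>r\}$. The next lemma is a variant of the differentiation argument of~\cite{ELN}.

\begin{lm}\label{lm:diff}
The sheaf $J_r(D)\otimes\calO_A(D+3\Theta)$ is globally generated.
\end{lm}
\begin{proof}
Let $\mathcal D^r$ be the left $\calO_A$-module of differential operators of order at most $r$ from $\calO_A(D)$ to itself. Applying operators to the section defining $D$ gives a surjection $\mathcal D^r\to J_r(D)\otimes\calO_A(D)$. The order filtration of $\mathcal D^r$ has graded pieces $\operatorname{Sym}^jT_A$, which are trivial bundles. Since $\calO_A(3\Theta)$ is globally generated and has no higher cohomology, the same holds for $\mathcal D^r\otimes\calO_A(3\Theta)$, by induction on $r$.
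\end{proof}

We prove the inequality for all pluri-theta divisors.

\begin{prop}\label{prop:flag}
Let $D$ be an effective divisor of class $n\theta$, and let $V$ be a subvariety of codimension $c\ge1$. Define $m$ and the $\mu_j$ using $D$ in place of $\Theta$. Then
$$
M:=m(m-\mu_1)\cdots(m-\mu_{c-1})\le n^c\,c!\,.
$$
The inequality is strict if $D=\Theta$ is irreducible and $c\ge2$.
\end{prop}
\begin{proof}
We have $0=\mu_0\le\mu_1\le\dots\le\mu_c=m$, and we may assume that $M>0$. By Corollary~\ref{cor:eigen}(1), after replacing all the data by a conjugate there is a form $\omega$ with
\begin{equation}\label{eq:omega}
h_{\theta_c}(\omega,\omega)=1,\qquad h_V(\omega,\omega)\ge1 .
\end{equation}

Fix $N\ge1$. For $1\le j\le c-1$, let $D_j$ be the divisor of a general section of $J_{N\mu_j}(ND)\otimes\calO_A(ND+3\Theta)$. Then $\mult_VD_j\ge N(m-\mu_j)$. By Lemma~\ref{lm:diff}, the linear system in which $D_j$ moves has base locus
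$$
B_j=\{x\mid\mult_xD>\mu_j\}.
$$
Define effective cycles $Z_j$ of codimension $j$ as follows. Put $Z_1:=D$. To obtain $Z_{j+1}$, delete from $Z_j$ the components contained in $B_j$, and intersect the rest with $D_j$. Each class $(Nn+3)\theta\cdot[Z_j]-[Z_{j+1}]$ is effective, and hence so is
\begin{equation}\label{eq:eff}
n(Nn+3)^{c-1}\theta^c-[Z_c].
\end{equation}

By the definition of $\mu_j$, no component containing $V$ is ever deleted. So the equations of $D,D_1,\dots,D_{c-1}$ form a system of parameters of $\calO_{A,V}$, and its colength is the coefficient of $V$ in $Z_c$. This colength is at least the product of the orders of vanishing~\cite[Sec.~12.4]{Fulton}, hence at least $N^{c-1}M$. Evaluating the Hermitian form of~\eqref{eq:eff} on $\omega$, we get
$$
n(Nn+3)^{c-1}c!\ge N^{c-1}M .
$$
Letting $N\to\infty$ proves the inequality.

Now let $D=\Theta$ be irreducible and $c\ge2$. Since $M>0$, we have $m>\mu_1=1$, so $V$ and all the $B_j$ lie in $\Sing(\Theta)$. Therefore $Z_c\ge N^{c-1}M\,V+P$, where $P$ is the closure of the intersection of $D_1,\dots,D_{c-1}$ with the smooth locus of $\Theta$.

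Choose $\pi:Y\to\Theta$ as in Section~\ref{sec:cycles}, such that in addition $J_{N\mu_j}(N\Theta)\calO_Y=\calO_Y(-E_j)$ for divisors $E_j$. Then $\pi^*D_j=H_j+E_j$, where $H_j$ is a general member of a base point free system. Thus $[P]=\pi_*(H_1\cdots H_{c-1})$. For a local equation $\vartheta$ of $\Theta$ and constant vector fields $\partial_1,\dots,\partial_N$ we have
$$
\partial_1\cdots\partial_N(\vartheta^N)\equiv N!\,(\partial_1\vartheta)\cdots(\partial_N\vartheta)\pmod\vartheta ,
$$
while the lower derivatives of $\vartheta^N$ vanish on $\Theta$. So $J_N(N\Theta)\calO_\Theta=J^N$, which gives $E_j\le NE$. Hence $H_j-NH$ is the class of an effective divisor. Replace the $H_j$ by $NH$ one at a time. As all the other factors are base point free, we find that $[P]-N^{c-1}P_c$ is effective. Evaluating~\eqref{eq:eff} on $\omega$ and letting $N\to\infty$ now gives
$$
c!\ge M+h_{P_c}(\omega,\omega).
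$$
The last term is positive by Lemma~\ref{lm:polar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to determine the cases of equality. Recall that $(A,\Theta)$ is a product of indecomposable ppav's, and that the components of $\Theta$ are the pullbacks of their theta divisors. If $V$ is the intersection of $c$ components, then $m=c$ and $\mu_j=j$, so equality holds.

For the converse, put $\nu_j:=m-\mu_{c-j}$ and $\Pi(V):=\prod_{j=1}^c(\nu_j/j)$, with $\Pi(A):=1$. We know that $\Pi\le1$ always. Suppose that $\Pi(V)=1$. If $(A,\Theta)$ is indecomposable, Proposition~\ref{prop:flag} shows that $V=A$ or $V=\Theta$.

Otherwise write $(A,\Theta)=(A',\Theta')\times(A'',\Theta'')$, and let $V'$, $V''$ be the projections of $V$. The multiplicity of $\Theta$ along $V'\times V''$ is also $m$. Since $\mu_{c-1}<m$, this forces $V=V'\times V''$. Let $\nu'_a$ and $\nu''_b$ be the numbers attached to $V'$ and $V''$. Taking products of subvarieties gives $\nu_{a+b}\le\nu'_a+\nu''_b$. Hence
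$$
\frac{\nu_{a+b}}{a+b}\le\max\Big(\frac{\nu'_a}{a},\frac{\nu''_b}{b}\Big),
$$
where a term with index $0$ is omitted. By induction on $a+b$,
$$
\prod_{j=1}^{a+b}\frac{\nu_j}{j}\le\prod_{j=1}^{a}\frac{\nu'_j}{j}\prod_{j=1}^{b}\frac{\nu''_j}{j}\,.
$$
So $\Pi(V)\le\Pi(V')\Pi(V'')$, and thus $\Pi(V')=\Pi(V'')=1$. We conclude by induction on the number of factors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
Write $m=m_i$ and $c=c_i$; both are at least $2$. Here $\mu_1=\dots=\mu_{c-1}=1$, so $m(m-1)^{c-1}<c!$. This forces $m<c$, and in particular $c\ge3$. The claim is now clear for $m=2$. For $m\ge3$, the difference $c!-m(m-1)^{c-1}$ is a positive multiple of $m(m-1)\ge6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:special}]
Put $f(x):=x(x-1)^{j-1}$. For an integer $r\ge j$, let $b_r>1$ be the real number with $f(b_r)=r!/(r-j)!$. We must show that $m\le b_c$.

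We first check that $b_{r+1}\ge b_r+1$. The non-increasing $j$-tuples
$$
x=(r,r-1,\dots,r-j+1),\qquad y=(b_r,b_r-1,\dots,b_r-1)
$$
have the same product, and $b_r\le r$. The sums $\sum_{l\le t}\log(x_l/y_l)$, for $1\le t\le j$, form a concave sequence whose first term is non-negative and whose last term is zero. So they are all non-negative, that is, $\log x$ majorises $\log y$. Karamata's inequality for the convex function $\log(1+e^u)$ gives $\prod(x_l+1)\ge\prod(y_l+1)$. This says that $f(b_{r+1})\ge f(b_r+1)$.

We now use induction on $c\ge j$. Every subvariety containing $V$ satisfies the same hypothesis on $\Sing(\Theta)$. Thus $\mu_r\le b_r$ for $j\le r<c$, and $\mu_r\le1$ for $r<j$. If $m>b_c$, then $m-\mu_r>c-r$ for $j\le r<c$, and
$$
m(m-\mu_1)\cdots(m-\mu_{c-1})>f(b_c)\,(c-j)!=c!\,.
$$
This contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:EL}
Theorem~\ref{thm:main} implies $m\le c$ by induction on $c$. Indeed, if $\mu_j\le j$ for $j<c$, then the product in the theorem exceeds $c!$ for $m>c$, and is at least $c!$ for $m=c$. In the latter case equality holds, so $(A,\Theta)$ has at least $c$ factors. Moreover, the bound $c_i\ge3$ says that an irreducible theta divisor is normal.
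\end{rem}

\section{Polar degrees and the degree of the Gauss map}
From now on $(A,\Theta)$ is indecomposable and $g\ge3$. Put $w_c:=\tau_c-\tau_{c-1}$. Since all $c_i\ge3$, we have $\tau_2=0$ and $p_2=p_1=g!$. The polar degrees are log-concave by the Khovanskii--Teissier inequalities. We show that the components of $\Sing(\Theta)$ add a correction term to these inequalities.

\begin{prop}\label{prop:KT}
For $3\le c\le g$ we have $p_c+g!\,w_c\le p_{c-1}^2/p_{c-2}$.
\end{prop}
\begin{proof}
Let $W\subseteq A$ be the intersection of $g-c$ general members of $|3\Theta|$, and let $X:=\Theta\cap W$. By Bertini's theorem, $Y_W:=\pi^{-1}(X)$ is a smooth irreducible variety of dimension $c-1$, birational to $X$. On $Y_W$ we have $\theta^jH^{c-1-j}=3^{g-c}p_{c-j}$.

A component $V_i$ of codimension $c$ meets $W$ in $3^{g-c}\deg V_i$ points, which lie on no other component. Let $F$ be the set of all these points. They are isolated in $W\cap\Sing(\Theta)$. So $E|_{Y_W}=E'+E''$, where $E''$ lies over $F$ and $E'$ is disjoint from $\pi^{-1}(F)$.

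The class $H':=\theta-E'=H+E''$ is nef. Indeed, it has degree zero on the curves contained in $E''$, and degree at least $H\cdot C\ge0$ on any other curve $C$. Both $\theta$ and $E'$ are trivial on $E''$. Hence $\theta^jH'^{\,c-1-j}=\theta^jH^{c-1-j}$ for $j\ge1$, and
$$
H'^{\,c-1}=H^{c-1}-(-E'')^{c-1}.
$$
The number $-(-E'')^{c-1}$ is the sum of the Samuel multiplicities of the ideals $J\calO_{X,x}$ for $x\in F$, see~\cite[Sec.~4.3]{Fulton}. For $x\in V_i$ we have $J\calO_{X,x}\subseteq\mathfrak m_x^{m_i-1}$ and $\mult_xX\ge m_i$, so this Samuel multiplicity is at least $m_i(m_i-1)^{c-1}$. Thus $H'^{\,c-1}\ge3^{g-c}(p_c+g!\,w_c)$. The proposition follows from the inequality
$$
(H'^{\,c-1})(\theta^2H'^{\,c-3})\le(\theta H'^{\,c-2})^2
$$
for nef classes~\cite[Sec.~1.6]{Laz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}(1)]
Divide the inequality of Proposition~\ref{prop:KT} by $p_{c-1}$ and sum. The ratios telescope, giving
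\begin{equation}\label{eq:telescope}
\frac{p_c}{p_{c-1}}+\sum_{j=3}^c\frac{g!}{p_{j-1}}\,w_j\le1 .
\end{equation}
In particular the $p_j$ are non-increasing, so $p_j\le g!$. Hence $p_c\le(1-\tau_c)\,p_{c-1}$. We multiply these inequalities for $c=3,\dots,g$.
\end{proof}

\begin{example}
For the Jacobian of a general curve of genus $g\ge4$, the singular locus has class $\theta^4/12$ and generic multiplicity $2$. Here~\eqref{eq:CGS} gives $\deg\calG\le\frac56\,g!$, and Theorem~\ref{thm:sum} gives $\deg\calG\le(\frac56)^{g-3}g!$.
\end{example}

The same inequality lets us bound $\tau_g$ one codimension at a time.

\begin{cor}\label{cor:reduce}
We have $w_c\le1-1/c!$ for all $c$. If $0<\epsilon\le1$ and $w_c\le1-\epsilon$ for all $c$, then $\tau_g\le1-\epsilon/4$.
\end{cor}
\begin{proof}
We have seen that $p_c\le g!\,(1-\tau_c)$, so the first claim follows from Lemma~\ref{lm:polar}. We also get $g!/p_{j-1}\ge1+\tau_{j-1}$. Then~\eqref{eq:telescope} for $c=g$ yields
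$$
1-\tau_g\ge\sum_jw_j\tau_{j-1}=\frac12\sum_jw_j(\tau_g-w_j)\ge\frac12\,\tau_g(\tau_g-1+\epsilon).
$$
If $\tau_g>1-\epsilon/4$, the left hand side is less than $\epsilon/4$ and the right hand side is more than $9\epsilon/32$, a contradiction.
\end{proof}

\section{The total contribution of the singular locus}\label{sec:total}
To bound $w_c$ for large $c$, we apply Varchenko's method to $c$-dimensional slices of $\Theta$. The resulting estimate gains on~\eqref{eq:CGS} when $m_i/c$ stays below $1/2$ by a fixed margin, and Corollary~\ref{cor:components} provides that margin.

We recall three facts about the spectrum of an isolated hypersurface singularity $f$ in $c$ variables, normalised to lie in $(0,c)$. Let $n_f(t)$ be the number of spectral numbers in $(t-1,t]$, counted with multiplicity.
\begin{enumerate}
\item[(a)] The numbers $n_f(t)$ do not increase under small deformations of $f$, and they are constant in families with constant Milnor number~\cite{Steenbrink}.
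\item[(b)] The spectrum of $x_1^m+\dots+x_c^m$ consists of the numbers $(a_1+\dots+a_c)/m$ with $1\le a_j\le m-1$.
\item[(c)] The group $\ZZ/\ell$ acts through the variable $y$ on the vanishing cohomology $\Phi_f$ of $y^\ell-f$. By the Thom--Sebastiani theorem~\cite{SS}, its non-trivial characters can be numbered $\chi_1,\dots,\chi_{\ell-1}$, independently of $f$, so that
$$
\dim\Gr_F^p(\Phi_f)_{\chi_j}=n_f(c+1-p-j/\ell).
$$
\end{enumerate}
Let $b(m,c)$ be the middle coefficient of the palindromic polynomial
$$
(1+q+\dots+q^{m-2})^c\,(1+q+\dots+q^{m-1});
$$
if the degree is odd, the two middle coefficients are equal. A germ $f$ of multiplicity at least $m$ deforms to an ordinary $m$-fold point. So (a) and (b) give
\begin{equation}\label{eq:local}
n_f(t)\ge b(m,c)\qquad\text{if}\quad\Big|t-\frac{c+1}2\Big|<\frac1{2m}\,.
\end{equation}
Finally, put $S(u):=\sin(\pi u)/(\pi u)$ and $\rho_c:=\int_\RR|S(u)|^{c+1}du$.

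\begin{prop}\label{prop:spectral}
For $3\le c\le g$ we have $\sum_{c_i=c}b(m_i,c)\deg V_i\le\rho_c\,g!$.
\end{prop}
\begin{proof}
Fix a log resolution $A'\to A$ of $\Theta$ which is an isomorphism over $A\setminus\Theta$. Fix a prime $\ell$ larger than all the $2m_i$ and all the multiplicities of the total transform of $\Theta$. By (c) and~\eqref{eq:local}, there are an integer $p$ and a non-trivial character $\chi$ such that, for each $i$ and each isolated singularity $f$ in $c$ variables of multiplicity at least $m_i$,
\begin{equation}\label{eq:local2}
\dim\Gr_F^p(\Phi_f)_\chi\ge b(m_i,c).
\end{equation}

\emph{The slice.} Let $W$ be a smooth intersection of $g-c$ members of $|3\Theta|$. For a positive multiple $N$ of $\ell$ and a general $a\in A$, consider the finite map $\phi:W\to A$, $x\mapsto Nx+a$. Put $D:=\phi^*\Theta$ and $K:=3^{g-c}N^{2c}$. Then $D$ is very ample and $D^c=K\,g!$.

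Kleiman's transversality theorem gives two properties. First, if $c_i=c$, then $\phi^{-1}(V_i)$ consists of $K\deg V_i$ isolated singular points of $D$, of multiplicity at least $m_i$, and these sets are disjoint. We call their points special. Second, $W\times_AA'$ is a log resolution of $D$ on which all multiplicities are less than $\ell$.

\emph{Vanishing cycles.} Write $\calO_W(D)=L^{\ell}$. Let $s$ be an equation of $D$, and let $s'$ be a general section of $L^\ell$. Consider the family of cyclic covers $X_\lambda\to W$ given by $y^\ell=s+\lambda s'$. On the affine variety $U:=W\setminus D$, the cover $X_0$ and the character $\chi$ define a rank one local system $\mathbb L$. By the choice of $\ell$, its monodromy around every boundary divisor of the log resolution is non-trivial. So its cohomology agrees with its compactly supported cohomology, and
$$
H^{c+1}(X_0,\CC)_\chi=H^{c+1}_{\mathrm{cpt}}(U,\mathbb L)=H^{c+1}(U,\mathbb L)=0 .
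$$
The vanishing cycle complex $\varphi$ of the family at $\lambda=0$ fits into an equivariant exact sequence of mixed Hodge structures~\cite{Saito}
$$
H^c_{\lim}(X_\lambda)\longrightarrow\mathbb H^c(X_0,\varphi)\longrightarrow H^{c+1}(X_0).
$$
The first map is thus surjective on $\chi$-parts. The complex $\varphi$ is supported over $\Sing(D)$. So each special point contributes a direct summand $\Phi_f$ to the middle term, where $f$ is the germ of $s/s'$. By strictness of the Hodge filtration and~\eqref{eq:local2}, for general $\lambda$ we obtain
\begin{equation}\label{eq:global}
K\sum_{c_i=c}b(m_i,c)\deg V_i\le\dim H^{p,c-p}(X_\lambda)_\chi .
\end{equation}

\emph{The smooth fibre.} Let $D_\lambda$ be the smooth branch divisor of $X_\lambda$. For some $0<j<\ell$ and all $q$ we have $H^{p,q}(X_\lambda)_\chi=H^q(W,\Omega^p_W(\log D_\lambda)\otimes L^{-j})$, see~\cite[Sec.~3]{EV}. As $W\setminus D_\lambda$ is affine, the argument above and duality show that these groups vanish for $p+q\ne c$. So the right hand side of~\eqref{eq:global} is, up to sign, an Euler characteristic. In the Grothendieck group of $W$, the residue sequence gives
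$$
[\Omega^p_W(\log D_\lambda)]=\sum_{r=0}^p(-1)^{p-r}\Big[\textstyle\bigwedge^r(\Omega^1_W\oplus\calO_W)\otimes\calO_W(-(p-r)D)\Big].
$$
With $t:=p+j/\ell$, Riemann--Roch yields
$$
\dim H^{p,c-p}(X_\lambda)_\chi=\frac{D^c}{c!}\sum_{r=0}^p(-1)^r\binom{c+1}{r}(t-r)^c+O(N^{2c-2}).
$$
The coefficient of $D^c$ is the value at $t$ of the $(c+1)$-fold convolution power of the indicator function of $[0,1]$. By Fourier inversion it is at most $\rho_c$. We divide~\eqref{eq:global} by $K$ and let $N\to\infty$.
\end{proof}

\begin{lm}\label{lm:numerical}
There is an integer $c_0$ such that, for $c\ge c_0$ and $1\le m-1\le 2c/5$,
$$
b(m,c)\ge\Big(1+\frac1{25(m-1)^2}\Big)\rho_c\,m(m-1)^{c-1}.
$$
\end{lm}
\begin{proof}
Put $k:=m-1$. By Laplace's method, $\rho_c\sim\sqrt{6/(\pi c)}$. As $b(2,c)=1$, this settles the case $k=1$, and we assume $k\ge2$. Let $\delta\in\{0,1\}$ be the parity of the degree of the polynomial defining $b(m,c)$. Integrating over the circle $q=e^{2\pi\ii u/k}$ gives
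$$
\frac{b(m,c)}{mk^{c-1}}=\int_{-k/2}^{k/2}\Big(\frac{S(u)}{S(u/k)}\Big)^{c}\,\frac{S(u+u/k)}{S(u/k)}\,\cos\frac{\delta\pi u}{k}\,du .
$$
Fix $0<\eta\le1/4$ so small that, for $0\le x\le2\eta$,
$$
-(\log S)'(x)\le\frac{11}{10}\cdot\frac{\pi^2x}{3},\qquad\log\cos(\pi x)\ge-\pi^2x^2 .
$$

The last two factors of the integrand have absolute value at most $1$. The ratio $|S(u)/S(u/k)|$ is at most $1/2$ for $1\le|u|\le k/2$, and at most $S(u)/S(u/2)=\cos(\pi u/2)$ for $|u|\le1$. So the range $|u|\ge\eta$ contributes an amount which is exponentially small in $c$, uniformly in $k\le2c/5$. The same is true for the integral defining $\rho_c$.

For $|u|\le\eta$, write the integrand as $S(u)^{c+1}e^{\Psi(u)}$. Using $-\log S(x)\ge\pi^2x^2/6$ and the choice of $\eta$, we find for large $c$ that
$$
\Psi(u)\ge\frac{\pi^2u^2}{6k^2}\Big(c+1-\frac{11}{10}(2k+1)-6\Big)\ge\frac{\pi^2c\,u^2}{60k^2}\,.
$$
Laplace's method gives $\int_{-\eta}^\eta u^2S(u)^{c+1}du\sim3\rho_c/(\pi^2c)$. Since $e^\Psi\ge1+\Psi$, we conclude that
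$$
\frac{b(m,c)}{mk^{c-1}}\ge\rho_c\Big(1+\frac{1+o(1)}{20k^2}\Big)
$$
as $c\to\infty$, uniformly in $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}(2)]
Enlarge $c_0$ so that $c_0\ge5$ and $(c!)^{1/c}\le2c/5$ for $c\ge c_0$. Put $m:=\max_im_i$. If $c\ge c_0$, then Corollary~\ref{cor:components} shows that Lemma~\ref{lm:numerical} applies to every component of codimension $c$. With Proposition~\ref{prop:spectral}, this gives
$$
w_c\le\Big(1+\frac1{25(m-1)^2}\Big)^{-1}\le1-\frac1{25m^2}\,.
$$
If $c<c_0$, then $w_c\le1-1/c_0!$ by Corollary~\ref{cor:reduce}. So the second part of that corollary applies with $\epsilon=1/(c_0!\,m^2)$, and $\tau_g\le1-\kappa/m^2$ for $\kappa:=1/(4\,c_0!)$. Finally, $m\le g-1$ by Corollary~\ref{cor:components}, so $g!/m^2\ge(g-2)!$.
\end{proof}

\end{document}
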